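\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\str}[1]{\langle #1\rangle}
\DeclareMathOperator{\acl}{acl}

\begin{document}

\title[Integer addition with valuations]{Integer addition with valuations: minimal expansions and intermediate structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
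We characterize the chains of subgroups of $\Z$ with bounded quotients whose valuation $v$ gives a minimal expansion $\str{\Z,+,v}$ of the group of integers, that is, an expansion with no intermediate structure. Clausen conjectured that the $p$-adic valuations are essentially the only examples. This is false: the $k$-adic valuation is minimal exactly when $k$ is not a perfect power, and Sturmian words give continuum many pairwise inequivalent examples. The proof rests on a description of the relations that depend only on finitely many $p$-adic valuations of affine forms. Each such relation is determined by a sparse family of arithmetic progressions that it defines.

From the same description we deduce that the structures between $\str{\Z,+}$ and its expansion by all $p$-adic valuations correspond to the sets of primes. For two relations of this expansion, one can decide whether the first is definable from the second and addition.
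\end{abstract}

\maketitle

\section{Introduction}

Take a strictly decreasing chain $\Z=n_0\Z\supset n_1\Z\supset\cdots$ of subgroups and let $v(x)$ be the largest $i$ such that $n_i$ divides $x$. The relation $v(x)\le v(y)$ is not definable in $\str{\Z,+}$, so it yields a proper expansion $\str{\Z,+,v}$. A proper expansion is \emph{minimal} if no structure lies strictly between it and $\str{\Z,+}$. Our main result says exactly when $\str{\Z,+,v}$ is minimal, provided that the quotients $n_{i+1}/n_i$ are bounded.

Conant proved that Presburger arithmetic $\str{\Z,+,<}$ is minimal \cite{Con18}. Alouf and d'Elb\'ee proved the same for $\str{\Z,+,v_p}$, where $v_p$ is the $p$-adic valuation \cite{AE19}. They treat unstable reducts by passing to unary sets in an elementary extension, and they exclude stable ones by a theorem of Conant and Pillay \cite{CP18}. Clausen then studied arbitrary chains \cite{Cla20}. He showed that $\str{\Z,+,v}$ is always dp-minimal, and that it is distal exactly when the quotients are bounded. He gave distal examples that are not minimal, and he conjectured that in the distal case the $p$-adic valuations are essentially the only minimal ones \cite[Sections 1 and 5]{Cla20}.

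We refute this conjecture and give the correct condition, which concerns only the set $N=\{n_0,n_1,\dots\}$. Allow the operations of union, difference, multiplication by a positive rational, and change of finitely many elements. Then $\str{\Z,+,v}$ is minimal if and only if $N$ can be recovered by these operations from every infinite set that they produce from $N$ (Theorem~\ref{th:minimal}). The condition holds for $n_i=6^i$. It also holds when the quotients form a Sturmian word $2,3,2,2,3,\dots$ of any irrational slope and intercept $0$. Hence there are continuum many minimal distal valuations up to interdefinability.

The main tool applies to every relation $X$ that depends only on the $p$-adic valuations of finitely many affine forms at finitely many primes. The dependence may be arbitrary, so $\str{\Z,+,X}$ may even interpret arithmetic. We show that $X$ is determined by a family of arithmetic progressions which is definable from $X$ and has boundedly many members of each modulus (Theorem~\ref{th:structure}).

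This has a second consequence. Alouf and d'Elbée proved quantifier elimination for any set of $p$-adic valuations, but determined the reducts for a single prime only. We show that every reduct containing addition is obtained by keeping a subset of the primes, and that the subset belonging to a given relation is computable (Theorem~\ref{th:primes}).

\subsection*{Other related works}
We recover a structure from the places where a relation fails to be locally invariant under translations, and we argue by induction on the arity. Arguments of this kind were used by Muchnik for Presburger arithmetic \cite{Muc03}, and by B\`es and Choffrut to show that nothing lies strictly between $\str{\R,+,<,1}$ and $\str{\R,+,<,\Z}$ \cite{BC21}. Isolating a subgroup by intersecting translates is a standard device in the theory of one-based groups, for which see \cite{HP87}. The operations on sets of integers listed above are a multiplicative form of local derivability for tilings \cite{BSJ91}. For other dp-minimal expansions of the integers, see \cite{TW17,Alo24}.

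\medskip
Section~\ref{sec:prelim} recalls two quantifier elimination theorems and introduces valuative relations. Section~\ref{sec:subgroups} contains lemmas on definable subgroups. Section~\ref{sec:local} deals with unary sets and Section~\ref{sec:charact} with relations of any arity. Clausen's conjecture is settled in Section~\ref{sec:minimal}, and Section~\ref{sec:primes} treats several primes.

\section{Preliminaries}\label{sec:prelim}

All structures on $\Z$, including reducts, are assumed to contain $+$ and the constant $1$, which we omit from the notation. Two structures are \emph{equivalent} if they define the same relations. A \emph{definable family} is a set $\{X_y\mid y\in Y\}$, where $X$ and $Y$ are definable and $X_y=\{t\mid (y,t)\in X\}$.

A \emph{form} is an affine function with coefficients in $\Z$. It is \emph{linear} if its constant term is $0$. The coset $c+d\Z$ with $d\ge0$ has \emph{modulus} $d$, so singletons are cosets of modulus $0$. The letter $S$ denotes a finite nonempty set of primes, and an \emph{$S$-number} is a positive integer whose prime factors lie in $S$. We put $v_p(0)=\infty$ and write $x\mid_p y$ for $v_p(x)\le v_p(y)$. For a set $P$ of primes, let $\cV_P=\str{\Z,+,(\mid_p)_{p\in P}}$.

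\begin{thm}[{\cite[Theorems 1.1 and 1.2, Sections 2 and 3]{AE19}}]\label{th:AE}
Equip $\Z$ with $+,-,0,1$ and a predicate for each subgroup $m\Z$, $m\ge1$. For each $p\in S$ add a separate sort $\str{\N\cup\{\infty\},<,0,\mathrm{succ},\infty}$ and the map $v_p$ to this sort. The resulting structure eliminates quantifiers. Its complete theory is recursively axiomatized, hence decidable. The dp-rank of $\cV_S$ is $|S|$.
\end{thm}

In particular, a $\cV_S$-definable relation is a Boolean combination of congruences and of conditions $\ell(x)\mid_p\ell'(x)$, where $\ell,\ell'$ are forms and $p\in S$.

A \emph{chain} is an infinite set $N=\{1=n_0<n_1<\cdots\}$ in which each element divides the next. We put $v_N(x)=\sup\{i\mid n_i\text{ divides }x\}$, and $\cZ_N$ denotes the expansion of $\str{\Z,+}$ by the relation $v_N(x)\le v_N(y)$. For $N=\{k^i\mid i\in\N\}$ we write $v_k$. For $l\ge1$, let $v_N^l(x)=v_N(x/l)$ if $l$ divides $x$, and $v_N^l(x)=-\infty$ otherwise.

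The \emph{value structure} of $N$ is the ordered set $\N\cup\{\pm\infty\}$ with the relations ``$i\le j$ and $n_j/n_i\ge k$'' and ``$i\le j$ and $q^k$ divides $n_j/n_i$'' on $\N$, for all $k\in\N$ and all primes $q$.

\begin{thm}[{\cite[Section 4.2]{Cla20}}]\label{th:Clausen}
Add the value structure and the maps $v_N^l$ to $\cZ_N$. Every formula with integer variables $x$ and value variables $i$ is equivalent to a formula
\[
\chi\bigl(v_N^{l_1}(\ell_1(x)),\dots,v_N^{l_s}(\ell_s(x)),i\bigr),
\]
where the $\ell_j$ are forms and $\chi$ is a formula of the value structure.
\end{thm}

The following class of relations covers both settings that interest us.

\begin{defi}
Let $\Phi$ be a finite set of forms. A relation $X\subseteq\Z^n$ has \emph{format} $(S,\Phi)$ if the truth of $x\in X$ depends only on the numbers $v_p(\ell(x))$ for $p\in S$ and $\ell\in\Phi$. A relation is \emph{valuative} if it has a format.
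\end{defi}

Equations, congruences and the relations $\mid_p$ are valuative. So is the relation $v_N(x)\le v_N(y)$ when $N$ consists of $S$-numbers for some $S$, as happens when the quotients are bounded.

\begin{lem}\label{le:projection}
Fix a formula built from $+$, $1$ and some relation symbols, and fix a format for each symbol. There is a single format for all the relations that the formula defines when the symbols are interpreted by relations of the given formats.
\end{lem}

\begin{proof}
Only the existential quantifier needs an argument. Let $(S,\Phi)$ be a format in the variables $(x,t)$. By Theorem~\ref{th:AE}, the formula
\[
\exists t\ \bigwedge_{p\in S,\ \ell\in\Phi} v_p(\ell(x,t))=\gamma_{p,\ell}
\]
is equivalent to a quantifier-free one. In it $x$ occurs only in finitely many equations, congruences and valuations of forms. So the set of tuples $\gamma$ attained above $x$ is determined by finitely many numbers $v_q(\ell'(x))$. This set in turn determines whether $x$ lies in the projection of a relation of format $(S,\Phi)$.
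\end{proof}

\begin{lem}\label{le:near}
Let $W\subseteq\Z$ have format $(S,\Phi)$, where $\Phi$ is nonempty and consists of nonconstant forms.
\begin{enumerate}
\item If $W=d\Z$ with $d>0$, then $d$ is an $S$-number.
\item Suppose that $W$ meets at most $\mu$ cosets of $d\Z$, where $d\ge0$. Then for all $t\in W$ and $p\in S$, some $\lambda\in\Phi$ satisfies $v_p(\lambda(t))\ge v_p(d)-\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Some $t\in W$ is not a root of any form in $\Phi$. Then $t+m\Z\subseteq W$ for a suitable $S$-number $m$, and $d$ divides $m$.

(2) Suppose that $\gamma=\max_\lambda v_p(\lambda(t))$ is less than $v_p(d)-\mu$. In particular no $\lambda$ vanishes at $t$. Choose $s$ with $v_p(s)=\gamma+1$ and $v_q(s)>\max_\lambda v_q(\lambda(t))$ for the other $q\in S$. Then $t+s\Z\subseteq W$, and this set meets at least $p^\mu>\mu$ cosets of $d\Z$.
\end{proof}

The lemma applies to the unary fibres of a valuative relation: drop the forms that are constant on the fibre and add the form $t$.

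\section{Definable subgroups}\label{sec:subgroups}

In Sections~\ref{sec:subgroups} to~\ref{sec:charact} we fix a valuative relation $X$ and put $\cR=\str{\Z,+,X}$.

To avoid keeping track of uniform bounds, we work in the ultrapower $G$ of $\Z$ by a nonprincipal ultrafilter on $\N$. Its nonnegative elements form ${}^*\N$, and those outside $\N$ are \emph{nonstandard}. A set is \emph{internal} if it is an ultraproduct of sets. Statements such as Lemmas~\ref{le:projection} and~\ref{le:near} transfer to internal sets by \L o\'s's theorem. By \emph{saturation} we mean the fact that countably many internal sets with the finite intersection property have a common point. The word ``finite'' keeps its usual meaning, and forms keep their coefficients in $\Z$ unless we say otherwise.

A subset of $G^n$ is \emph{definable} if it is definable with parameters in the ultrapower of $\cR$. We identify a definable set with its canonical parameter. The operator $\acl$ is algebraic closure, including imaginary elements, in the language of $\cR$. We put
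\[
\cD=\{\text{definable subgroups of }G\},\qquad \cA=\acl(\cD).
\]
Two subgroups are \emph{commensurable} if their intersection has finite index in both. We often use Neumann's lemma \cite{Neu54}: in a covering of a group by finitely many cosets, the cosets of infinite index can be omitted. Note also that $L/rL$ is finite for every internal subgroup $L\subseteq G^n$ and every integer $r\ge1$.

\begin{lem}\label{le:basic}\hfill
\begin{enumerate}
\item A subgroup commensurable with a definable subgroup $L\subseteq G^n$ is definable and lies in $\acl(L)$. A subcoset of finite index of a definable coset $Q$ is definable and lies in $\acl(Q)$.
\item Let $Q\subseteq G^n$ be an internal coset, and let $\Phi$ be a finite set of forms whose constant terms may lie in $G$. Then $Q$ has a subcoset of finite index on which $v_p(\ell(x))$ is constant for all $p\in S$ and $\ell\in\Phi$.
\item A set definable over $H_1,\dots,H_k\in\cD$ has a format. The format depends only on the formulas defining the set and the $H_i$, and not on the parameters of the $H_i$.
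\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a subgroup lies between $rL$ and $\{x\mid rx\in L\}$ for some $r\ge1$, and the first of these groups has finite index in the second. Likewise, a coset of $L$ contains only finitely many cosets of $rL$.

(2) Treat the pairs $(p,\ell)$ one after the other. Write the current coset as $x+L$, where $x$ minimizes $v_p(\ell(x))$ on it, and pass to $x+pL$.

(3) By Lemmas~\ref{le:projection} and~\ref{le:near}(1), each $H_i$ has format $(S_i,\{t\})$, where $S_i$ depends only on its defining formula. The given set is definable without parameters once predicates for the $H_i$ are added. Apply Lemma~\ref{le:projection}.
\end{proof}

The next lemma is our way of producing definable subgroups.

\begin{lem}\label{le:extract}
Let $L\subseteq G^n$ be an internal subgroup and let $W$ be a definable set containing a coset of $L$. Suppose that $W$ is covered by cosets of internal subgroups $L_1,\dots,L_s$, one coset for each, and that for every $j$ either $L_j$ is commensurable with $L$ or $L\cap L_j$ has infinite index in $L$. Then:
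\begin{enumerate}
\item some finite intersection $W_1$ of translates of $W$ by elements of $L$ meets only finitely many cosets of $L$;
\item $W$ contains only finitely many cosets of $L$;
\item $L$ is definable.
\end{enumerate}
\end{lem}

\begin{proof}
By Neumann's lemma we can successively choose $\tau_0,\dots,\tau_s\in L$ that are pairwise incongruent modulo each $L_j$ of the second kind. Put $W_1=\bigcap_k(W-\tau_k)$. If $x\in W_1$, then two of the points $x+\tau_k$ lie in the same covering coset, which must be of the first kind. A coset of the first kind meets finitely many cosets of $L$. This proves (1). Every coset of $L$ contained in $W$ is contained in $W_1$, which gives (2).

For (3), translate $W_1$ so that it contains $L$, and let $\Omega$ be its finite image in $G^n/L$. Choose $r\ge1$ which annihilates the torsion elements of $\Omega$ and is so large that $r\omega\notin\Omega$ for every other $\omega\in\Omega$. Then
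\[
rL\subseteq W_1\cap rW_1\subseteq L.
\]
Hence $L$ is a finite union of translates of the definable set $W_1\cap rW_1$.
\end{proof}

\section{Local properties}\label{sec:local}

Here we prove that a definable subset of $G$ is determined by the cosets that can be recovered from it.

\begin{prop}\label{pr:unary}
Let $Y\subseteq G$ be definable, and let $x\in Y$ and $y\in G\setminus Y$. Some definable coset in $\acl(Y,\cD)$ contains exactly one of $x$ and $y$.
\end{prop}

Membership of $t$ in $Y$ depends on finitely many numbers $v_p(k_it+b_i)$, with $p\in S$, $k_i\in\Z\setminus\{0\}$ and $b_i\in G$. Let $k=\prod_i k_i$. We replace $Y,x,y$ by $kY,kx,ky$ and add the prime factors of $k$ to $S$. This is harmless, since a coset separating $kx$ from $ky$ pulls back to a coset separating $x$ from $y$. So we assume that the indicator function $f$ of $Y$ depends only on the numbers
\[
v_p(t-a)\qquad(p\in S,\ a\in A),
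\]
where $A\subseteq G$ is a finite nonempty set of \emph{centres}.

\subsection{Active boxes}

We expand $f$ by M\"obius inversion on a product of trees. All choices are made in each factor of the ultrapower, so the resulting objects and sums are internal.

A \emph{$p$-ball of radius} $e\in{}^*\N$ is a set $a+p^eG$ with $a\in A$. If $e>0$, its \emph{parent} is $a+p^{e-1}G$. Put $\delta_p(t)=\max_{a\in A}v_p(t-a)$. In each $p$-ball choose a \emph{test point} at which $\delta_p$ is least. Test points have two properties.
\begin{itemize}
\item[(T1)] The test point $z$ of a $p$-ball of radius $e$ satisfies $\delta_p(z)<e+|A|$. Indeed, one of the $p^{|A|}$ cosets of $p^{e+|A|}G$ in the ball contains no centre.
\item[(T2)] If $t\notin A$ and $z$ is the test point of the smallest $p$-ball containing $t$, then $v_p(z-a)=v_p(t-a)$ for all $a\in A$. Indeed, this ball has radius $\delta_p(t)$, and $\delta_p(z)=\delta_p(t)$ by minimality.
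\end{itemize}

A \emph{box of radius} $e=(e_p)_{p\in S}$ is a set $B=\bigcap_{p\in S}B_p$, where $B_p$ is a $p$-ball of radius $e_p$. It is a coset of
\[
H_e=\Bigl(\prod_{p\in S}p^{e_p}\Bigr)G.
\]
Let $\tilde f(B)$ be the value of $f$ at any point which, for each $p\in S$, has the same valuations $v_p(\,\cdot-a)$ as the test point of $B_p$. Such points exist by the Chinese remainder theorem. Put $T=\{p\in S\mid e_p>0\}$. For $I\subseteq T$, let $B^I$ be obtained from $B$ by replacing $B_p$ by its parent for each $p\in I$.

\begin{defi}
The \emph{weight} of $B$ is $c(B)=\sum_{I\subseteq T}(-1)^{|I|}\tilde f(B^I)$. The box is \emph{active} if $c(B)\ne0$.
\end{defi}

Telescoping at each prime and using (T2), we obtain
\begin{equation}\label{eq:moebius}
f(t)=\sum_{B\ni t}c(B)\qquad\text{for all }t\notin A.
\end{equation}

\begin{exa}\label{ex:six}
Let $Y=\{t\mid v_2(t)<v_3(t)\}$, $S=\{2,3\}$ and $A=\{0\}$. The active boxes are $3\cdot6^iG$, of weight $1$, and $6^{i+1}G$, of weight $-1$. So they follow the $6$-adic chain, although $Y$ is given in terms of $v_2$ and $v_3$.
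\end{exa}

\begin{lem}\label{le:active}
If $B$ is an active box of radius $e$, then $H_e\in\cD$ and $B\in\acl(Y,\cD)$.
\end{lem}

\begin{proof}
Put $e^-_p=\max(e_p-1,0)$ and $e^+_p=e_p+|A|$, and write $H^-=H_{e^-}$ and $H^+=H_{e^+}$. The groups $H^+\subseteq H_e\subseteq H^-$ are commensurable. Choose $\gamma\in{}^*\N$ such that every $\gamma-e_p$ is positive and nonstandard.

Let $z_p$ be the test point of $B_p$, and for $p\in T$ let $z'_p$ be that of its parent. Choose $z$ with $z\equiv z_p\pmod{p^\gamma}$ for all $p\in S$. For $p\in T$ choose $u_p$ with
\[
u_p\equiv z'_p-z_p\pmod{p^\gamma},\qquad u_p\equiv0\pmod{q^\gamma}\quad\text{for }q\in S\setminus\{p\}.
\]
The sums $u_I=\sum_{p\in I}u_p$ lie in $H^-$. Define
\[
g(t)=\sum_{I\subseteq T}(-1)^{|I|}f(t+u_I),\qquad W=\{t\mid g(t)\ne0\}.
\]
The set $W$ is a Boolean combination of translates of $Y$ by elements of $H^-$. By (T1), the function $g$ equals $c(B)$ on $z+H^+$, so $W$ contains this coset.

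We claim that $W\subseteq K\cup J$, where
\[
K=\{t\mid \delta_p(t)\ge e_p^-\text{ for all }p\in S\},\qquad
J=\bigcup_{q\in S,\ a\in A,\ I\subseteq T}(a-u_I+q^\gamma G).
\]
Let $t\notin K\cup J$, and take $p$ with $\delta_p(t)<e^-_p$. Then $p\in T$. For $I\subseteq T\setminus\{p\}$, adding $u_p$ to $t+u_I$ changes none of the valuations on which $f$ depends. At $p$ this follows from $\delta_p(t)<e_p^-$, and at the other primes from $t\notin J$. So the terms of $g(t)$ cancel in pairs, and the claim follows.

The set $K$ is a finite union of cosets of $H^-$, and each $q^\gamma G\cap H^+$ has infinite index in $H^+$. By Lemma~\ref{le:extract}, $H^+$ is definable. Hence so are $H_e$ and $H^-$.

The same lemma gives a Boolean combination $W_1$ of translates of $Y$ by elements of $H^-$ which contains $z$ and meets a finite number $\mu$ of cosets of $H^-$. Consider all sets $W'$ given by the same Boolean expression, with arbitrary translations from $H^-$, that meet at most $\mu$ cosets of $H^-$. Let $\Xi$ be the set of cosets of $H^-$ meeting some such $W'$. It is definable over $Y$ and $H^-$, and it contains $z+H^-$.

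By Lemma~\ref{le:near}(2), for each $t\in W'$ and $p\in S$ there are $a\in A$ and $\tau\in H^-$ with $v_p(t-a-\tau)\ge e_p^--\mu$. Hence $\delta_p(t)\ge e^-_p-\mu$ for all $p\in S$, and $\Xi$ is finite. So $z+H^-$ lies in $\acl(Y,\cD)$, and so does its subcoset $B=z+H_e$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:unary}}

By Lemma~\ref{le:active} we may assume that $x$ and $y$ lie in the same active boxes. These boxes have radii $e_p\le v_p(x-y)$, so the sum $w$ of their weights is defined. As $f(x)\ne f(y)$, one of the two points, say $t$, satisfies $f(t)\ne w$. By~\eqref{eq:moebius} it is a centre. We show that the coset $\{t\}$ lies in $\acl(Y,\cD)$.

Choose $\gamma\in{}^*\N$ larger than all $v_p(x-y)$ and all $v_p(a-a')$, for $p\in S$ and distinct centres $a,a'$. For each $p\in S$ choose an active box that maximizes $\min(\gamma,e_p)$. Let $H=H_h$ be the intersection of the subgroups of these boxes, with $H=G$ if no box is active. Then $H$ is a nonzero member of $\cD$, and $h_p\ge\min(\gamma,e_p)$ for every $p\in S$ and every active box of radius $e$.

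Let $B$ be an active box of radius $e$ that meets $t+H$. If $e_p\le\gamma$, then $h_p\ge e_p$, so $t\in B_p$. If $e_p>\gamma$, then $h_p\ge\gamma$. In this case a centre $a\in B_p$ satisfies $v_p(t-a)\ge\gamma$, so $a=t$ and again $t\in B_p$. Thus $t\in B$. It follows that $e_p\le\gamma$ for all $p$, and therefore $t+H\subseteq B$.

By~\eqref{eq:moebius}, $f$ equals $w$ on $(t+H)\setminus A$. So $t$ belongs to the set of points $s$ such that $f$ takes the value $f(s)$ at most $|A|$ times on $s+H$. This set is definable over $Y$ and $H$. It is contained in $A$, because every $s\notin A$ lies in a coset of a nonzero internal subgroup on which $f$ is constant. Hence it is finite. \qed

\section{Characterization of valuative relations}\label{sec:charact}

\begin{defi}\label{de:anchored}
A family $\cF$ of cosets of $\Z$ is \emph{anchored} if there are a set $S$, an integer $\mu\ge0$ and finitely many nonconstant unary forms, called \emph{anchors}, with the following property. If $C\in\cF$ has modulus $d$, then $d$ is $0$ or an $S$-number, and for all $t\in C$ and $p\in S$ some anchor $\lambda$ satisfies
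\[
v_p(\lambda(t))\ge v_p(d)-\mu.
\]
\end{defi}

So at each prime the members stay close to finitely many rational points. In particular, the number of members with a given modulus is bounded. A finite union of anchored families is anchored.

\begin{thm}\label{th:structure}
Let $X\subseteq\Z^n$ be valuative. There are an anchored family $\cF$, definable in $\str{\Z,+,X}$, and a finite set $\Psi$ of linear forms such that the truth of $x\in X$ depends only on
\[
\{(\psi,C)\in\Psi\times\cF\mid\psi(x)\in C\}.
\]
\end{thm}

The point is that $\cF$ is both anchored and definable from $X$. Without the first condition one could take all singletons. Without the second one could read $\cF$ off a format of $X$.

\begin{cor}\label{co:infinite}
If a valuative relation $X$ is not $\str{\Z,+}$-definable, then an infinite family of subgroups is definable in $\str{\Z,+,X}$.
\end{cor}

\begin{proof}
The family $\{C-C\mid C\in\cF\}$ is definable. If it is finite, then so is $\cF$, and $X$ is a Boolean combination of congruences and equations.
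\end{proof}

We prove the theorem by induction on the arity. Proposition~\ref{pr:unary} describes each fibre of a relation by cosets. It remains to see how these cosets move with the fibre. At each prime they follow an affine form, but different primes may follow different forms. We shall show that $\cR$ then defines the subgroups needed to tell these primes apart.

\subsection{Special cosets}

A coset $C\subseteq G$ is \emph{special} if it is $\cA$-definable. For $a,b\in G^n$ we write $a\approx b$ if
\[
\psi(a)\in C\iff\psi(b)\in C
\]
for all linear forms $\psi$ and all special cosets $C$. The ultrapower of a family $\cF$ is denoted by ${}^*\cF$.

\begin{lem}\label{le:special}
The special cosets are exactly the members of the families ${}^*\cF$ with $\cF$ anchored and $\cR$-definable.
\end{lem}

\begin{proof}
A member of ${}^*\cF$ is algebraic over its own subgroup, so it is special.

Conversely, let $C\in\acl(H_1,\dots,H_k)$, where $H_i\in\cD$ and $H_1$ is the subgroup of $C$. Choose a formula $\chi(C',H'_1,\dots,H'_k)$ witnessing this. We may assume that it forces the $H'_i$ to be subgroups and $C'$ to be a coset of $H'_1$, and that it never has more than $\mu$ solutions $C'$. Let $\cF$ be the family of all its solutions in $\Z$ as the $H_i'$ vary. Then $\cF$ is definable and $C\in{}^*\cF$. By Lemma~\ref{le:basic}(3), the union of the solutions for fixed $H'_1,\dots,H'_k$ has a format independent of these groups. By Lemma~\ref{le:near}, $\cF$ is anchored.
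\end{proof}

\begin{lem}\label{le:classes}
Every $\approx$-class in $G^n$ is a countable intersection of Boolean combinations of sets $\psi^{-1}(C)$, with $\psi$ linear and $C$ special.
\end{lem}

\begin{proof}
There are countably many linear forms and countably many $\cR$-definable families. So let $\cF$ be anchored and definable, and let $u\in G$. By Lemma~\ref{le:special} it suffices to find a Boolean combination $U\ni u$ of special cosets whose points all lie in the same members of ${}^*\cF$. We may disregard the finitely many singletons in $\cF$.

Let $m$ be the product of $\prod_{p\in S}p^\mu$ and the absolute values of the leading coefficients of the anchors. For a member $C$ of modulus $d$, put
\[
d^\sharp=d/\gcd(d,m),\qquad C^\sharp=C+d^\sharp G.
\]
The coset $C^\sharp$ is special by Lemma~\ref{le:basic}(1). Label $C$, in an internal way, by anchors $(\lambda_p)_{p\in S}$ that witness Definition~\ref{de:anchored} at one of its points. If $C_1$ and $C_2$ have the same label, the difference of the two chosen points is divisible by $\gcd(d_1^\sharp,d_2^\sharp)$, so $C_1^\sharp$ meets $C_2^\sharp$. There are finitely many labels, and we may treat one at a time.

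First consider the members with $u\in C^\sharp$. If their moduli are unbounded in $G$, then $\lambda_p(u)=0$ for some $p$. In that case $u\in\Z$ and we take $U=\{u\}$. Otherwise, choose for each $p\in S$ such a member with $v_p(d^\sharp)$ maximal. This shows that the intersection of all these $C^\sharp$ is a special coset $u+H$; we take $H=G$ if there are no such members. The special coset $u+mH$ is contained in, or disjoint from, each of these members $C$.

For every other member there is $p\in S$ with $u\notin C^\sharp+p^{v_p(d^\sharp)}G$. Fix $p$, and among the members with this property, if there are any, choose $C_0$ with $v_p(d_0^\sharp)$ least. Let $K_p$ be the sum of $C_0^\sharp$ and all their groups $d^\sharp G$. At most $|S|$ of these groups suffice to give the sum, so $K_p$ is special. It contains all these members, because each $C^\sharp$ meets $C_0^\sharp$. It does not contain $u$, by the choice of $C_0$. We take $U=(u+mH)\setminus\bigcup_pK_p$.
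\end{proof}

\subsection{Induction on the arity}

\begin{prop}\label{pr:induction}
Every $\cA$-definable subset of $G^n$ is a union of $\approx$-classes.
\end{prop}

This is trivial for $n=0$. Assume that it holds for $n$.

We give each internal coset the topology whose basic open sets are its subcosets of finite index. The induction hypothesis has the following consequence.

\begin{itemize}
\item[$(*)$] Let $Z\subseteq G^n$ be an $\cA$-definable set and $P\subseteq G^n$ an $\cA$-definable coset, both containing $c$. There is an $\cA$-definable coset $P'\subseteq P$ containing $c$ in which $Z\cap P'$ is dense.
\end{itemize}
Indeed, $Z$ contains the $\approx$-class of $c$. By Lemma~\ref{le:classes} and saturation, there are $\cA$-definable cosets $P_0\subseteq P$ and $P_1,\dots,P_s\subseteq P_0$ with
\[
c\in P_0\setminus(P_1\cup\dots\cup P_s)\subseteq Z.
\]
Choose a subcoset $P'\ni c$ of finite index in $P_0$ that avoids all those $P_j$, $j\ge1$, which have finite index in $P_0$. By Neumann's lemma, the remaining $P_j$ cannot cover a nonempty open subset of $P'$.

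\begin{lem}\label{le:linear}
Let $c\in G^n$, and let $B\subseteq G$ be a coset in $\acl(c,\cD)$. If $x\in B$ and $(c,x)\approx(c,x')$, then $x'\in B$.
\end{lem}

\begin{proof}
Let $H=dG$ be the subgroup of $B$. As $B$ is algebraic over $c$ and $\cD$, there are $\mu\in\N$ and a set $\Gamma\subseteq G^n\times G$, definable over $\cD$ and containing $(c,x)$, whose fibres $\Gamma_y$ are unions of at most $\mu$ cosets of $H$. By Lemma~\ref{le:basic}(3), $\Gamma$ has a format $(S,\Phi)$. We may assume that $d$ is $0$ or an $S$-number in the sense of $G$, and that $\Phi$ contains the last coordinate $t$.

A \emph{pattern} $\sigma$ assigns to each $p\in S$ a form $\sigma_p\in\Phi$ in which $t$ has a nonzero coefficient. If $d=0$, we require the $\sigma_p$ to be equal. We write $\bar\sigma_p$ for the linear part of $\sigma_p$. For an internal coset $P\subseteq G^n$, put
\[
Q_\sigma(P)=\{(y,t)\in P\times G\mid v_p(\sigma_p(y,t))\ge v_p(d)-\mu\text{ for all }p\in S\}.
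\]
By Lemma~\ref{le:near}(2), these finitely many sets cover $\Gamma\cap(P\times G)$.

Each nonempty $Q_\sigma(P)$ is a coset of an internal subgroup $L$. If $\Lambda$ is the subgroup of $P$ and $\pi$ is the projection to $G^n$, then:
\begin{itemize}
\item[(a)] $\pi(L)$ has finite index in $\Lambda$;
\item[(b)] $L\cap(\{0\}\times G)$ contains $\{0\}\times H$ with finite index.
\end{itemize}
Property (b) is clear from the definition. For (a), let $k$ be the product of the coefficients of $t$ in the $\sigma_p$, and let $y\in k\Lambda$. Each equation $\bar\sigma_p(y,t)=0$ has a solution $t\in G$. If $d=0$ these solutions coincide, and otherwise we combine them by the Chinese remainder theorem. So $k\Lambda\subseteq\pi(L)$.

Among the $\cA$-definable cosets $P\ni c$, choose one for which the set
\[
J=\{\sigma\mid Q_\sigma(P)\text{ is $\cA$-definable}\}
\]
is as large as possible.

\medskip\noindent\emph{Claim.} The point $(c,x)$ lies in $Q_\sigma(P)$ for some $\sigma\in J$.

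\medskip
Suppose not. Apply $(*)$ to the projection of $\Gamma\setminus\bigcup_{\sigma\in J}Q_\sigma(P)$. We obtain an $\cA$-definable coset $P'\subseteq P$ containing $c$ in which
\[
\bigcup_{\sigma\notin J}\pi\bigl(\Gamma\cap Q_\sigma(P')\bigr)
\]
is dense. So there is $\sigma\notin J$ such that, for $Q=Q_\sigma(P')$, the set $\pi(\Gamma\cap Q)$ is not nowhere dense in $P'$. Let $L$ and $\Lambda'$ be the subgroups of $Q$ and $P'$.

We first show that $\Gamma$ contains a subcoset of finite index of $Q$. Otherwise $\Gamma\cap Q$ is nowhere dense in $Q$, by Lemma~\ref{le:basic}(2). It is invariant under $\{0\}\times H$. By (b), the preimage in $Q$ of $\pi(\Gamma\cap Q)$ is then a finite union of translates of $\Gamma\cap Q$ by elements of $L$, so it is nowhere dense too. The map $\pi\colon Q\to P'$ is continuous, and it is open by (a). Hence $\pi(\Gamma\cap Q)$ is nowhere dense, a contradiction.

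Thus the $\cA$-definable set $W=\Gamma\cap(P'\times G)$ contains a coset $Q'\subseteq Q$ of $rL$, for some $r\ge1$. It is covered by the cosets $Q_\rho(P')$, where $\rho$ ranges over the patterns. Let $L'$ be the subgroup of one of them, and suppose that $L\cap L'$ has finite index in $L$. Then $L\cap L'$ projects onto a subgroup of finite index of $\Lambda'$, with kernel commensurable with $\{0\}\times H$. So it has finite index in $L'$ as well. Therefore Lemma~\ref{le:extract} applies to $W$ and $rL$, and $L$ is definable.

The groups $\bar\sigma_p(L)$ now belong to $\cD$, and the definition of $Q$ gives
\[
L=\{(y,t)\in\Lambda'\times G\mid\bar\sigma_p(y,t)\in\bar\sigma_p(L)\text{ for all }p\in S\}.
\]
Hence $L$ is $\cA$-definable. By Lemma~\ref{le:extract}(2), so is $Q'$, and so is $Q=Q'+L$. The sets $Q_\rho(P')$ with $\rho\in J$ are also $\cA$-definable. This contradicts the choice of $P$ and proves the claim.

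\medskip
Take $\sigma$ as in the claim and let $p\in S$. The set $\bar\sigma_p(Q_\sigma(P))$ is a special coset. All elements of its subgroup $K$ have $p$-adic valuation at least $v_p(d)-\mu$. Let $k_p$ be the coefficient of $t$ in $\sigma_p$. The subcoset $\bar\sigma_p(c,x)+k_pp^\mu K$ is special, so it contains $\bar\sigma_p(c,x')$. Hence $x'-x\in p^\mu K$, and $v_p(x'-x)\ge v_p(d)$. This holds for every $p\in S$, so $x'\in B$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{pr:induction}]
Let $Z\subseteq G^{n+1}$ be $\cA$-definable, let $(c',x')\in Z$, and let $(c,x)\approx(c',x')$. By Lemma~\ref{le:classes}, the class of these two points is the intersection of a decreasing sequence of $\cA$-definable sets $V_j$. The projection of $Z\cap V_j$ contains $c'$, so it contains $c$ by the induction hypothesis. By saturation there is $y$ with $(c,y)\in Z$ and $(c,y)\approx(c,x)$.

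By Lemma~\ref{le:linear}, the points $x$ and $y$ lie in the same cosets of $\acl(c,\cD)$. Proposition~\ref{pr:unary}, applied to the fibre $Z_c$, gives $(c,x)\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
There are countably many candidate pairs $(\cF,\Psi)$, and they are closed under finite unions. If none of them worked, saturation and Lemma~\ref{le:special} would give points $a\approx b$ of which exactly one lies in the ultrapower of $X$. This contradicts Proposition~\ref{pr:induction}.
\end{proof}

\section{Valuations with no intermediate structure}\label{sec:minimal}

A \emph{dilate} of a set $M\subseteq\Q_{>0}$ is a set $rM$ with $r\in\Q_{>0}$. Let $\cB(M)$ be the smallest collection of subsets of $\Q_{>0}$ that contains the finite sets and the dilates of $M$ and is closed under union and difference. It is closed under intersection and dilation, and $M'\in\cB(M)$ implies $\cB(M')\subseteq\cB(M)$. If $M\neq\emptyset$, each member of $\cB(M)$ is covered by finitely many dilates of $M$.

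\begin{thm}\label{th:minimal}
Let $N$ be a chain with bounded quotients. Then $\cZ_N$ is a minimal expansion of $\str{\Z,+}$ if and only if $N\in\cB(M)$ for every infinite $M\in\cB(N)$.
\end{thm}

We call $M$ a \emph{set of moduli} of a structure if, for some integer $k\ge1$, we have $kM\subseteq\N$ and the family $\{d\Z\mid d\in kM\}$ is definable. In that case every member of $\cB(M)$ is a set of moduli too. A structure defines the relation $v_N(x)\le v_N(y)$ exactly when $N$ is one of its sets of moduli. Finally, every $\cZ_N$ is a proper expansion of $\str{\Z,+}$, since it interprets an infinite linear order while $\str{\Z,+}$ is stable.

\subsection{The word of quotients}

Let $N$ have bounded quotients $u_i=n_{i+1}/n_i$. They form an infinite word $u$ over a finite alphabet. A subset of $\N$ is \emph{local} if it is a Boolean combination of finite sets and of sets $\{i\mid u_{i+c}=a\}$ with $c\in\Z$. We call $N$ \emph{almost periodic} if every infinite local set has bounded gaps. For $I\subseteq\N$ put $N_I=\{n_i\mid i\in I\}$.

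\begin{lem}\label{le:local}
The members of $\cB(N)$ are the finite unions of sets $rN_I$ with $I$ local. Consequently, $N$ is almost periodic if and only if for each infinite $M\in\cB(N)$ there is $K$ such that $M$ meets every interval $[s,Ks]$ with $s\ge1$.
\end{lem}

\begin{proof}
We have $u_i=a$ if and only if $an_i\in N$ and $a'n_i\notin N$ for all integers $a'$ with $1<a'<a$. So $\{n_i\mid u_i=a\}\in\cB(N)$. On this set the shift $n_i\mapsto n_{i+1}$ is a dilation. It follows that $N_I\in\cB(N)$ for every local $I$.

Conversely, $rn_i=n_j$ forces $|i-j|\le|\log_2r|$, so $\{i\mid rn_i\in N\}$ is local. Hence $\{i\mid rn_i\in M\}$ is local for every $M\in\cB(N)$, and $M$ is covered by finitely many dilates of $N$. The last assertion follows because the quotients are bounded and at least $2$.
\end{proof}

The next lemma goes back to Semenov \cite{Sem79}. We include its short proof.

\begin{lem}\label{le:semenov}
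If $N$ is almost periodic, every subset of $\N$ that is first-order definable from $<$ and the letter predicates of $u$ is local.
\end{lem}

\begin{proof}
We eliminate quantifiers in the language with the relations $i\le j+c$ and all local predicates. After a case distinction on the tightest bounds, it suffices to treat $\exists k\in I\ (i+c\le k\le j+c')$, where $I$ is local and $i+c\ge0$. The lower bound may also be $0$, and the upper bound may be absent. If $I$ is finite, this is a finite disjunction of conditions on $i$ and $j$. Otherwise there is $g$ such that $I$ meets every interval of $g$ consecutive natural numbers, and it suffices to test $k=i+c,\dots,i+c+g-1$.
\end{proof}

\begin{lem}\label{le:moduli}
Let $N$ be a chain of $S$-numbers, whose quotients need not be bounded, and let $M$ be a set of moduli of $\cZ_N$.
\begin{enumerate}
\item $M$ is covered by finitely many dilates of $N$.
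\item If $N$ has bounded quotients and is almost periodic, then $M\in\cB(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $M\subseteq\N$.

(1) Let $d$ belong to the ultrapower of $M$, and put $H=dG$. By Theorem~\ref{th:Clausen}, membership of $t$ in $H$ is determined by finitely many values $v_N^{l_j}(k_jt+b_j)$, with $k_j\in\Z\setminus\{0\}$ and $b_j\in G$. Add the prime factors of the $l_j$ to $S$. By Lemma~\ref{le:basic}(2), these values are constant on a subcoset $Q$ of finite index of $H$. None of them is $+\infty$, because $Q$ is infinite.

The set of all $t$ giving the same values has the form $C_0\setminus(C_1\cup\dots\cup C_s)$, with internal cosets $C_j$. Here $C_0$ is defined by conditions ``$l_jn_{i_j}$ divides $k_jt+b_j$''. So its subgroup is commensurable with $n_iG$, where $i\in{}^*\N$ is the largest $i_j$, or $0$ if there is no such condition. We have
\[
Q\subseteq C_0\setminus(C_1\cup\dots\cup C_s)\subseteq H.
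\]
Thus $H,C_1,\dots,C_s$ cover $C_0$, and $H$ cannot be omitted. By Neumann's lemma, $H\cap C_0$ has finite index in $C_0$. Since $Q\subseteq C_0$, the groups $H$ and $n_iG$ are commensurable. This means that $d=rn_i$ for some $r\in\Q_{>0}$. By saturation, finitely many $r$ serve for all $d$.

(2) For each of these $r$, the set $I_r=\{i\mid rn_i\in M\}$ is definable in the structure of Theorem~\ref{th:Clausen}, hence in the value structure. The basic relations of the value structure only require counting, up to a fixed threshold, the occurrences of each letter in $u_i\cdots u_{j-1}$. So $I_r$ is local by Lemma~\ref{le:semenov}, and $M=\bigcup_r rN_{I_r}$ belongs to $\cB(N)$.
\end{proof}

\begin{lem}\label{le:subchain}
Let $N$ have bounded quotients and be almost periodic, and let $M\in\cB(N)$ be infinite. Then $\cB(M)$ contains an almost periodic chain with bounded quotients.
\end{lem}

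\begin{proof}
After a dilation, $M\subseteq\N$. For $m\in M$ put $g(m)=\gcd\{m'\in M\mid m'\ge m\}$. We claim that there is $K$ such that
\begin{equation}\label{eq:gcd}
g(m)=\gcd\bigl(M\cap[m,Km]\bigr)\quad\text{for all large }m\in M.
\end{equation}
Only finitely many primes divide elements of $M$, so we may check one prime $p$ at a time.

If $p$ divides infinitely many $u_i$, it does so with bounded gaps. As $M$ is covered by finitely many dilates of $N$, for large $K$ the inequality $m'>Km$ implies $v_p(m')\ge v_p(m)$. Otherwise $v_p$ is eventually constant on $N$. Then $v_p$ takes finitely many values on $M$, and its level sets in $M$ belong to $\cB(N)$. By Lemma~\ref{le:local}, each infinite level set meets $[m,Km]$ when $K$ is large. This proves~\eqref{eq:gcd}.

Only finitely many $r\in[1,K]$ are ratios of two elements of $M$. By~\eqref{eq:gcd}, for large $m$ the ratio $g(m)/m$ depends only on which of these $r$ satisfy $rm\in M$. Hence $N'=g(M)\cup\{1\}$ is infinite and belongs to $\cB(M)$. It is linearly ordered by divisibility, so it is a chain. Since $\cB(N')\subseteq\cB(N)$, Lemma~\ref{le:local} shows first that $N'$ has bounded quotients, and then that it is almost periodic.
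\end{proof}

\subsection{Proof of Theorem~\ref{th:minimal}}

Suppose first that $N$ is not almost periodic. We show that both sides of the equivalence fail. Take an infinite local set $I$ with unbounded gaps and put $M=N_I\cup\{1\}$. This is a chain in $\cB(N)$, and $N$ is not covered by finitely many of its dilates. So $N\notin\cB(M)$. By Lemma~\ref{le:moduli}(1), $N$ is not a set of moduli of $\cZ_M$. Hence $\cZ_M$ lies strictly between $\str{\Z,+}$ and $\cZ_N$.

Now let $N$ be almost periodic. Suppose that $N\notin\cB(M)$ for some infinite $M\in\cB(N)$. Let $N'\in\cB(M)$ be given by Lemma~\ref{le:subchain}. Then $\cZ_{N'}$ is a reduct of $\cZ_N$. By Lemma~\ref{le:moduli}(2), its sets of moduli lie in $\cB(N')\subseteq\cB(M)$, so $N$ is not one of them. Thus $\cZ_N$ is not minimal.

Conversely, assume the condition of the theorem. Let $X$ be definable in $\cZ_N$ but not in $\str{\Z,+}$. It is valuative by Lemma~\ref{le:projection}. By Corollary~\ref{co:infinite}, $\str{\Z,+,X}$ has an infinite set of moduli $M$. By Lemma~\ref{le:moduli}(2) we have $M\in\cB(N)$, and hence $N\in\cB(M)$. So $N$ is a set of moduli of $\str{\Z,+,X}$, and this structure is equivalent to $\cZ_N$. \qed

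\subsection{Application: Clausen's conjecture}

For a finite nonempty subset $E$ of a torsion-free abelian group, written multiplicatively, we have
\begin{equation}\label{eq:torsionfree}
\bigcap_{e\in E}e^{-1}E=\{a\mid aE\subseteq E\}=\{1\}.
\end{equation}
In the next two proofs, sets of rationals are considered up to finite differences.

\begin{cor}\label{co:kadic}
For $k\ge2$, the structure $\str{\Z,+,v_k}$ is minimal if and only if $k$ is not a perfect power.
\end{cor}

\begin{proof}
Let $N=\{k^i\mid i\in\N\}$. Two dilates of $N$ are equal or disjoint. So the infinite members of $\cB(N)$ are the sets $EN$, where $E$ is a finite nonempty subset of $\Q_{>0}/k^\Z$. If $k$ is not a perfect power, this group is torsion-free, and $N\in\cB(EN)$ by~\eqref{eq:torsionfree}. If $k=m^j$ with $j\ge2$, the set $M$ of powers of $m$ belongs to $\cB(N)$. But $N$ is not a finite union of dilates of $M$, so $N\notin\cB(M)$.
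\end{proof}

\begin{cor}\label{co:sturmian}
For irrational $\alpha\in(0,1)$, let $N$ be the chain given by
\[
n_i=2^{\,i-\lfloor i\alpha\rfloor}\,3^{\lfloor i\alpha\rfloor}.
\]
Then $\cZ_N$ is minimal. It is not equivalent to $\str{\Z,+,v_p}$ for any prime $p$. As $\alpha$ varies, these structures fall into continuum many equivalence classes.
\end{cor}

\begin{proof}
Let $D$ be the multiplicative group generated by $2$ and $3$. The map $h(2^a3^b)=(a+b)\alpha-b$ is an isomorphism from $D$ onto $\Z+\alpha\Z$. A \emph{window} is a finite union of intervals $[s,t)$ with $s,t\in\Z+\alpha\Z$. For a window $W$ put
\[
N(W)=\{2^a3^b\in D\mid a+b\ge0,\ h(2^a3^b)\in W\}.
\]
Then $N=N([0,1))$. The map $W\mapsto N(W)$ preserves unions and differences, and $rN(W)=N(W+h(r))$ for $r\in D$.

So an infinite $M\in\cB(N)$ has the form $\bigcup_j r_jN(W_j)$, where the windows $W_j$ are nonempty and the finitely many $r_j$ are distinct modulo $D$. Changing the $r_j$, we may assume that $\min W_j=0$. Since $\Q_{>0}/D$ is torsion-free, \eqref{eq:torsionfree} gives
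\[
\bigcap_j r_j^{-1}M=N(W),\qquad\text{where }W=\bigcap_jW_j\text{ and }\min W=0.
\]
Let $t=\sup W$. For a small positive $\varepsilon\in\Z+\alpha\Z$ we have $W\cap(W-t+\varepsilon)=[0,\varepsilon)$. The interval $[0,1)$ is a finite union of translates of $[0,\varepsilon)$ by elements of $\Z+\alpha\Z$. Hence $N\in\cB(M)$, and $\cZ_N$ is minimal.

Both $v_2$ and $v_3$ are unbounded on $N$. By Lemma~\ref{le:moduli}(1), $N$ is not a set of moduli of any $\str{\Z,+,v_p}$. Finally, distinct $\alpha$ give distinct chains, and each $\cZ_N$ has only countably many sets of moduli.
\end{proof}

All these chains have bounded quotients, so the structures are distal by \cite{Cla20}. Thus Clausen's conjecture fails. The simplest counterexample is $v_6$, which is not definable from any single $v_p$ by Lemma~\ref{le:moduli}(1).

\begin{exa}[Example~\ref{ex:six} continued]
The set $Y=\{x\in\Z\mid v_2(x)<v_3(x)\}$ is defined by $v_6(2x)>v_6(x)$. It is not $\str{\Z,+}$-definable, because every nonzero subgroup contains infinitely many points of $Y$ and of its complement. By Corollary~\ref{co:kadic}, the unary set $Y$ defines $v_6$.
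\end{exa}

\begin{exa}
Almost periodicity does not suffice for minimality. Let $u$ be the Thue--Morse word on the letters $2$ and $3$. Then $n_{2i}=6^i$ and $n_{2i+1}=u_i6^i$. No letter occurs three times in a row, so $M=N\cap6N\cap36N$ equals $\{6^i\mid i\ge2\}$. But $N\notin\cB(M)$, since $N$ contains infinitely many of the numbers $2\cdot6^i$ and omits infinitely many.
\end{exa}

\section{Several primes and decidability}\label{sec:primes}

Let $\cV$ be the expansion of $\str{\Z,+}$ by the relations $\mid_p$ for all primes $p$. So far we have used Theorem~\ref{th:structure} only through Corollary~\ref{co:infinite}. Its full statement gives all reducts of $\cV$.

\begin{thm}\label{th:primes}
Every structure between $\str{\Z,+}$ and $\cV$ is equivalent to $\cV_P$ for a unique set $P$ of primes. Given formulas of $\cV$ defining relations $X$ and $Y$, one can decide whether $X$ is definable in $\str{\Z,+,Y}$.
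\end{thm}

\begin{proof}
Let $X$ be $\cV$-definable, and take $\cF$ and $\Psi$ from Theorem~\ref{th:structure}. Choose $S$ so large that $X$ is $\cV_S$-definable and that $\cF$ is anchored with respect to $S$ and some $\mu$. Let $M$ be the set of nonzero moduli of members of $\cF$. It is a set of moduli of $\str{\Z,+,X}$. Let $P_X$ be the set of $p\in S$ such that $v_p$ is unbounded on $M$. We show that $\str{\Z,+,X}$ is equivalent to $\cV_{P_X}$.

By Theorem~\ref{th:AE}, the set $\{(v_q(d))_{q\in S}\mid d\in M\}$ is a finite union of products of finite or cofinite subsets of $\N$. So for $p\in P_X$ there are constants $c_q$ such that
\[
\{d\in M\mid v_q(d)=c_q\text{ for all }q\in S\setminus\{p\}\}
\]
is, up to finitely many elements, a dilate of the set of powers of $p$. This is again a set of moduli, because $v_q(d)=c_q$ says that $d\Z$ is contained in $q^{c_q}\Z$ and not in $q^{c_q+1}\Z$. Hence $\mid_p$ is definable from $X$.

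For the converse, write $X$ as a Boolean combination of congruences modulo some $m$ and of conditions $\ell(x)\mid_q\ell'(x)$, where $q\in S$ and $\ell,\ell'$ lie in a finite set $\Phi$ of forms. We may assume that $v_q(d)\le v_q(m)$ for all $d\in M$ and $q\in S\setminus P_X$. We may also assume that $\Phi$ contains $\lambda\circ\psi$ for every anchor $\lambda$ and every $\psi\in\Psi$.

Call two integer points $a$ and $b$ \emph{similar} if they are congruent modulo $m$, the same forms of $\Phi$ vanish at them, and they satisfy the same conditions $\ell\mid_p\ell'$ with $\ell,\ell'\in\Phi$ and $p\in P_X$. There are finitely many similarity classes, and each is $\cV_{P_X}$-definable. It suffices to show that $X$ is a union of classes.

Let $a$ and $b$ be similar, and let $\gamma\in\N$ be sufficiently large. Put $c=b+\varepsilon(a-b)$, where
\[
\varepsilon\equiv0\pmod{p^\gamma}\ \text{ for }p\in P_X,\qquad
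\varepsilon\equiv1\pmod{q^\gamma}\ \text{ for }q\in S\setminus P_X.
\]
For every $\ell\in\Phi$ we have $v_p(\ell(c))=v_p(\ell(b))$ if $p\in P_X$, and $v_q(\ell(c))=v_q(\ell(a))$ if $q\in S\setminus P_X$. Also $c\equiv a\pmod m$. Hence $c\in X$ if and only if $a\in X$.

Now let $\psi\in\Psi$. If $\psi(b)$ is a root of an anchor, then $\psi(a)=\psi(b)=\psi(c)$. Otherwise $\psi(c)$ is not a root of an anchor either. A member of $\cF$ containing $\psi(b)$ or $\psi(c)$ then has a modulus $d\ne0$ with
\[
v_p(d)\le\mu+\max_\lambda v_p\bigl(\lambda(\psi(b))\bigr)\le\gamma\qquad\text{for }p\in P_X.
\]
So $d$ divides $\psi(c)-\psi(b)=\varepsilon\,\psi(a-b)$. In both cases $\psi(b)$ and $\psi(c)$ lie in the same members of $\cF$. By Theorem~\ref{th:structure}, $c\in X$ if and only if $b\in X$. Thus $X$ is $\cV_{P_X}$-definable.

An arbitrary reduct is therefore equivalent to $\cV_P$, where $P$ is the union of the sets $P_X$ over its relations. For uniqueness it suffices that $\mid_p$ is not definable in $\cV_{P}$ when $P$ is finite and $p\notin P$. This follows from the dp-rank in Theorem~\ref{th:AE} if $P\ne\emptyset$, and from stability if $P=\emptyset$.

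To compute $P_X$, enumerate the finite sets $P$ together with candidate definitions of $X$ in $\cV_P$ and of each $\mid_p$, $p\in P$, in $\str{\Z,+,X}$. Each candidate can be checked by Theorem~\ref{th:AE}. The search ends, and by uniqueness it ends with $P=P_X$. Finally, $X$ is definable in $\str{\Z,+,Y}$ exactly when $P_X\subseteq P_Y$.
\end{proof}

\section{Conclusion}

Three questions are not answered here.

Theorem~\ref{th:minimal} covers the distal valuations, which are the subject of Clausen's conjecture. For chains involving infinitely many primes the relation $v_N(x)\le v_N(y)$ is not valuative, so our method does not apply. Which of these chains give minimal expansions?

The condition of Theorem~\ref{th:minimal} holds for the Sturmian words of Corollary~\ref{co:sturmian} and fails for the Thue--Morse word. Is it decidable when the word of quotients is given by a substitution?

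Alouf and d'Elb\'ee suggest letting all $p$-adic valuations take values in one ordered set, so that $v_p(x)$ can be compared with $v_q(y)$ \cite[Section 2]{AE19}. Theorem~\ref{th:structure} applies to this structure. Its reducts include $\str{\Z,+,v_6}$, so they are not described by sets of primes. What is their lattice, and what does it become when the values can also be added?

\begin{thebibliography}{BSJ91}

\bibitem[AE19]{AE19}
E.~Alouf and C.~d'Elb\'ee.
A new dp-minimal expansion of the integers.
\emph{J. Symb. Log.}, 84:632--663, 2019. arXiv:1707.07203.

\bibitem[Alo24]{Alo24}
E.~Alouf.
On dp-minimal expansions of the integers II.
arXiv:2402.11146, 2024.

\bibitem[BC21]{BC21}
A.~B\`es and C.~Choffrut.
Theories of real addition with and without a predicate for integers.
\emph{Log. Methods Comput. Sci.}, 17(2), article 18, 2021.

\bibitem[BSJ91]{BSJ91}
M.~Baake, M.~Schlottmann, and P.~D. Jarvis.
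Quasiperiodic tilings with tenfold symmetry and equivalence with respect to local derivability.
\emph{J. Phys. A}, 24:4637--4654, 1991.

\bibitem[Cla20]{Cla20}
T.~Clausen.
Dp-minimal profinite groups and valuations on the integers.
arXiv:2008.08797, 2020.

\bibitem[Con18]{Con18}
G.~Conant.
There are no intermediate structures between the group of integers and Presburger arithmetic.
\emph{J. Symb. Log.}, 83:187--207, 2018.

\bibitem[CP18]{CP18}
G.~Conant and A.~Pillay.
Stable groups and expansions of $(\Z,+,0)$.
\emph{Fund. Math.}, 242:267--279, 2018.

\bibitem[HP87]{HP87}
E.~Hrushovski and A.~Pillay.
Weakly normal groups.
In \emph{Logic Colloquium '85}, pages 233--244. North-Holland, 1987.

\bibitem[Muc03]{Muc03}
An.~A. Muchnik.
The definable criterion for definability in Presburger arithmetic and its applications.
\emph{Theoret. Comput. Sci.}, 290:1433--1444, 2003.

\bibitem[Neu54]{Neu54}
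B.~H. Neumann.
Groups covered by permutable subsets.
\emph{J. London Math. Soc.}, 29:236--248, 1954.

\bibitem[Sem79]{Sem79}
A.~L. Semenov.
On certain extensions of the arithmetic of addition of natural numbers.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 43:1175--1195, 1979.

\bibitem[TW17]{TW17}
M.~C. Tran and E.~Walsberg.
A family of dp-minimal expansions of $(\Z;+)$.
arXiv:1711.04390, 2017.

\end{thebibliography}

\end{document}
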